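\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\tr}[1]{\mathbf{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\indeg}{\mathit{indeg}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Fair Tree Connection Games:\\ Equilibrium Existence and the Exact Prices\\ of Anarchy and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How much is lost when selfish agents build a tree towards a common target and popular nodes are expensive to connect to? We answer this question for the tree connection game of Bil\`o, Friedrich, Lenzner, Melnichenko and Molitor (FSTTCS'20), where an edge costs the in-degree of its endpoint and its users split this cost evenly. The Price of Anarchy was known to lie between $2.4317$ and $8.62$. We prove that it equals $2.431740\ldots$, a constant given by an explicit series, and that the Price of Stability equals $\frac{11}{6}$.

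We also prove the conjecture of Bil\`o et al.\ that a pure Nash equilibrium exists for every number of agents other than $16$ and $18$. Their conjecture that the path version of the game always has an equilibrium follows.
\end{abstract}

\section{Introduction}
In network design games with fair cost sharing~\cite{ADKTWR}, every agent buys a path and the users of an edge pay equal shares of its price. Usually the prices are fixed in advance. Bil\`o, Friedrich, Lenzner, Melnichenko and Molitor~\cite{BFLMM} let them react to demand: the more agents attach to a node, the more each attachment costs. Agents are then attracted by heavily used paths and repelled by nodes of high degree.

Their game has a single parameter, the number $n$ of agents. Still, three basic questions were left open. For which $n$ is there an equilibrium? How expensive can an equilibrium be? How expensive can the cheapest equilibrium be? This paper settles all three.

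\subsection{Model, Definition, Notation}
The \emph{tree connection game (TCG)} is played on a root $r$ and $n$ further nodes, the agents. Each agent chooses one outgoing edge to any other node. An agent without a path to $r$ has infinite cost, so only trees $T$ directed towards $r$ are of interest. Let $T(u)$ be the subtree rooted at $u$. We call its number of nodes $|T(u)|$ the \emph{weight} of $u$. The cost of $u$ is
\[
\cost_T(u)=\sum_{(x,y)}\frac{\indeg_T(y)}{|T(x)|},
\]
where the sum runs over the path from $u$ to $r$. The tree is \emph{stable}, or a \emph{pure Nash equilibrium (NE)}, if no agent can strictly lower her cost by swapping her edge. Note that a swapping agent takes her subtree along.

The \emph{social cost} is $SC(T)=\sum_u\cost_T(u)=\sum_v\indeg_T(v)^2$. Its minimum is $n$, attained by a path. The \emph{Price of Anarchy (PoA)}~\cite{KP} and the \emph{Price of Stability (PoS)}~\cite{ADKTWR} are
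\[
PoA=\sup_n\max_T\frac{SC(T)}{n},\qquad PoS=\sup_n\min_T\frac{SC(T)}{n},
\]
where $T$ ranges over the stable trees with $n$ agents, and $n$ over the values for which there is one.

For a rooted tree $A$, the \emph{size} $|A|$ counts all nodes, root included, and the \emph{degree} $d(A)$ is the in-degree of the root. The \emph{branches} of $A$ are the subtrees rooted at the children of the root, and two branches are \emph{siblings}. We write $\br{A_1,\dots,A_D}$ for the tree with branches $A_1,\dots,A_D$, with exponents for repetitions. It has $\sum_i|A_i|$ agents.

Some small trees are named by their size in boldface. The trees $\tr1,\tr2,\tr3,\tr4$ are paths, and
\[
\begin{array}{lllll}
\tr5=\br{\tr2,\tr2},&\tr6=\br{\tr2,\tr3},&\tr7=\br{\tr3,\tr3},&\tr8=\br{\tr3,\tr4},&\tr9=\br{\tr4,\tr4},\\
\tr{11}=\br{\tr5,\tr5},&\tr{12}=\br{\tr5,\tr6},&\tr{13}=\br{\tr5,\tr7},&\tr{14}=\br{\tr6,\tr7},&\tr{15}=\br{\tr7,\tr7},\\
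\tr{10}=\br{\tr3^3},&\tr{18}=\br{\tr5^2,\tr7},&\tr{20}=\br{\tr5,\tr7^2},&\tr{22}=\br{\tr7^3},&\\
\tr{26}=\br{\tr7^2,\tr{11}},&\tr{30}=\br{\tr7,\tr{11}^2},&\tr{34}=\br{\tr{11}^3},&\tr{38}=\br{\tr{11},\tr{13}^2},&\\
\tr{37}=\br{\tr7^2,\tr{11}^2},&\tr{41}=\br{\tr7,\tr{11}^3},&\tr{45}=\br{\tr{11}^4}.&&
\end{array}
\]
Let $\cZ=\{\tr{37},\tr{41},\tr{45}\}$. Let $\cY$ be the set of trees of degree $4$ with branches from $\{\tr7,\tr{20},\tr{22}\}$, at most two of which are $\tr7$.

\subsection{Related Work}
The closest work is~\cite{BFLMM}, and we know of no later improvement of its results. It shows $2.4317\le PoA\le8.62$, a lower bound of $\frac75-\varepsilon$ on the PoS, and an upper bound of $2.83$ on the PoS for infinitely many $n$. It proves that equilibria exist for infinitely many $n$ but not for $n=16$. By computer, it rules out $n=18$ and finds equilibria for all other $n\le100$. Its Conjecture~1 asserts that there are no further exceptions, and its authors suggest attacking it by combining stable subtrees. We follow that suggestion. We also use their elementary observations on subtrees and siblings, which we reprove, and their extremal balanced trees, which turn out to be asymptotically worst possible.

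With fixed edge prices the picture is different. The fair connection game of Anshelevich et al.~\cite{ADKTWR} always has an equilibrium, its PoA is $n$, and its PoS is at most the $n$-th harmonic number. On undirected graphs the PoS is constant for broadcast games~\cite{BFM}, and a recent preprint~\cite{M26} gives the bound $\mathcal O((\log\log n)^2)$ in general. These PoS bounds rely on a potential function, which the TCG lacks. Agents who choose a single edge also appear in the spanning tree games of Gourv\`es and Monnot~\cite{GM}. Degree-dependent prices were introduced by Chauhan et al.~\cite{CLMM} for the network creation game~\cite{Fab}.

\subsection{Our Contribution}
Our main result (Theorem~\ref{thm:poa}) is
\[
PoA=3-\frac{12}{21+\frac19+\frac1{9\cdot19}+\frac1{9\cdot19\cdot39}+\frac1{9\cdot19\cdot39\cdot79}+\cdots}=2.431740\ldots
\]
The bound $8.62$ of~\cite{BFLMM} estimates the cost of the worst-off agent. We bound the social cost directly, by an induction whose correction term is exact for the extremal balanced trees.

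Next, a NE exists if and only if $n\notin\{16,18\}$ (Theorem~\ref{thm:exist}). The proof rests on a recursive criterion for stability. We give explicit trees for $n\le304$ and an inductive construction for all larger $n$. The finitely many numerical values involved are listed in tables, and no computer search is needed, not even for $n=18$.

Finally, the equilibria we select cost at most $\frac{11}6n$, and for $n=24$ there is no cheaper one. Hence $PoS=\frac{11}6$ (Theorem~\ref{thm:pos}).

\section{Structure and Properties of Equilibrium Trees}
A swap does not change the weight of the swapping agent, so we may compare \emph{scaled costs}, i.e., costs multiplied by her weight. For a rooted tree $A$, let $\out_m(A)$ be the largest scaled cost in $A$ of a node of weight $m$. Here the root has cost $0$, and the value is undefined if there is no such node. Let
\[
\inn_m(A)=\min_{w\in A}\Big(\indeg_A(w)+1+\sum_{(x,y)}\frac{m\cdot\indeg_A(y)}{|A(x)|+m}\Big),
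\]
with the sum over the path from $w$ to the root of $A$. This is the least scaled cost that an outside agent of weight $m$ pays within $A$ after joining it. To account for an edge from the root of $A$ to a node of in-degree $D$, put
\begin{equation}\label{eq:pq}
p^D_m(A)=\out_m(A)+\frac{Dm}{|A|},\qquad q^D_m(A)=\min\Big\{D+1,\ \inn_m(A)+\frac{Dm}{|A|+m}\Big\}.
\end{equation}
For $T=\br{A_1,\dots,A_D}$ we then have, ignoring undefined terms,
\begin{equation}\label{eq:rec}
\out_m(T)=\max_ip^D_m(A_i)\quad(m<|T|),\qquad \inn_m(T)=\min_iq^D_m(A_i).
\end{equation}
For the paths $\tr k=\tr2,\tr3,\tr4$ we have $\out_m(\tr k)=\sum_{j=m}^{k-1}m/j$, $\inn_m(\tr2)=1+\frac m{m+1}$, $\inn_1(\tr3)=\frac{11}6$, and $\inn_m(\tr k)=2$ in all other cases. Table~\ref{tab:pq} is obtained from these values by \eqref{eq:pq} and \eqref{eq:rec}.

\begin{table}[p]
\centering\footnotesize
\begin{tabular}{cc|cccccc}
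\toprule
$D$&$A$&$m=1$&$m=2$&$m=3$&$m=5$&$m=7$&$m=11$\\
\midrule
2&$\tr2$&2/2.167&2/2.667&--/2.95&&&\\
&$\tr3$&2.167/2.333&2.333/2.8&2/3&&&\\
&$\tr4$&2.333/2.4&2.667/2.667&2.5/2.857&&&\\
&$\tr5$&2.4/2.5&2.8/3&&2/3&&\\
&$\tr6$&2.5/2.452&3/3&3/3&&&\\
&$\tr7$&2.452/2.583&2.905/3&2.857/3&&2/3&\\
\midrule
3&$\tr2$&2.5/2.5&3/3.167&--/3.55&--/3.976&&\\
&$\tr3$&2.5/2.583&3/3.2&3/3.5&--/3.875&&\\
&$\tr4$&2.583/2.6&3.167/3&3.25/3.286&--/3.667&--/3.909&\\
&$\tr5$&2.6/2.667&3.2/3.524&&3/4&&\\
&$\tr6$&2.667/2.595&3.333/3.417&3.5/3.95&&&\\
&$\tr7$&2.595/2.708&3.190/3.467&3.286/3.9&&3/4&\\
&$\tr8$&2.708/2.667&3.417/3.267&3.625/3.675&&&\\
&$\tr9$&2.667/2.7&3.333/3.212&3.5/3.607&&&\\
&$\tr{10}$&2.8/2.856&3.6/3.7&3.9/4&&&\\
&$\tr{11}$&2.673/2.75&3.345/3.462&--/3.643&3.364/3.938&&3/4\\
&$\tr{13}$&2.683/2.714&3.366/3.4&3.549/3.563&3.154/3.833&3.615/4&\\
\midrule
4&$\tr5$&2.8/2.833&3.6/3.810&--/4.45&4/5&&\\
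&$\tr7$&2.738/2.833&3.476/3.689&3.714/4.2&--/4.667&4/5&\\
&$\tr{11}$&2.764/2.833&3.527/3.615&--/3.857&3.818/4.25&--/4.556&4/5\\
&$\tr{13}$&2.760/2.786&3.520/3.533&3.780/3.75&3.538/4.111&4.154/4.4&--/4.833\\
&$\tr{18}$&2.822/2.877&3.644/3.867&3.952/4.471&4.111/4.870&4.556/5&\\
&$\tr{20}$&2.8/2.857&3.6/3.830&3.886/4.422&4/4.8&4.4/5&\\
&$\tr{22}$&2.777/2.882&3.554/3.8&3.831/4.38&--/4.741&4.273/4.966&\\
&$\tr{26}$&2.827/2.856&3.653/3.747&3.747/4.057&4.133/4.583&4.077/4.848&4.692/5\\
&$\tr{30}$&2.806/2.837&3.612/3.712&3.686/4.006&4.030/4.509&3.933/4.757&4.467/5\\
&$\tr{34}$&2.790/2.864&3.581/3.684&--/3.967&3.952/4.450&--/4.683&4.294/4.978\\
&$\tr{38}$&2.788/2.817&3.577/3.6&3.865/3.855&3.890/4.298&4.352/4.622&4.158/4.898\\
\midrule
5&$\tr{11}$&2.855/2.917&3.709/3.769&--/4.071&4.273/4.563&--/4.944&5/5.5\\
&$\tr{20}$&2.85/2.905&3.7/3.921&4.036/4.552&4.25/5&4.75/5.296&--/5.774\\
&$\tr{22}$&2.823/2.926&3.645/3.883&3.968/4.5&--/4.926&4.591/5.207&--/5.667\\
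&$\tr{26}$&2.865/2.894&3.730/3.819&3.863/4.160&4.325/4.744&4.346/5.061&5.115/5.486\\
&$\tr{30}$&2.839/2.870&3.679/3.774&3.786/4.097&4.197/4.652&4.167/4.946&4.833/5.341\\
&$\cZ$&2.899/2.942&3.798/3.828&4.120/4.170&4.494/4.75&4.946/5.229&5.486/5.982\\
&$\cY$&2.891/2.9&3.782/3.820&4.158/4.395&4.455/4.983&5.036/5.330&--/5.55\\
\bottomrule
\end{tabular}
\caption{The pairs $p^D_m(A)\,/\,q^D_m(A)$, rounded to the nearest thousandth. A dash means that $p$ is undefined, and an empty cell means that in addition $q=D+1$. The last two rows give the largest $p$ and the smallest $q$ in the set. For $\cZ$ they are attained by $\tr{37}$ and $\tr{45}$, respectively. For $\cY$ the largest $p$ is attained by $\br{\tr7^2,\tr{20}^2}$, and the smallest $q$ by $\br{\tr7,\tr{22}^3}$ (for $m\le5$) or $\br{\tr{22}^4}$. A strict inequality between entries implies the same for the exact values. Whenever a proof compares two equal entries, the exact values are equal too; they are integers or one of $\frac{13}6,\frac73,\frac83,\frac52,\frac{103}{42},\frac{109}{42},\frac{65}{24},\frac{18}5$.}
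\label{tab:pq}
\end{table}

Subtrees of stable trees are stable~\cite[Lemma~1]{BFLMM}. We extend this to a characterization.

\begin{lemma}\label{lem:crit}
A tree of degree $D\ge2$ is stable if and only if
\begin{enumerate}
\item[(i)] all its branches are stable,
\end{enumerate}
and every ordered pair $A,B$ of sibling branches satisfies
\begin{enumerate}
\item[(ii)] $p^D_m(A)\le q^D_m(B)$ for every weight $m<|A|$ that occurs in $A$, and
\item[(iii)] $D\le\inn_m(B)+\frac{(D-1)m}{|B|+m}$ for $m=|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A swap to a descendant has infinite cost. Any other swap within a branch changes neither the size of the branch nor $D$, so (i) says that no such swap is improving. Condition (ii) says that no agent below the root of $A$ gains by swapping to $r$ or into $B$. Condition (iii) says that the root of $A$ does not gain by swapping into $B$, a move that lowers the in-degree of $r$ to $D-1$.
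\end{proof}

Call $B$ \emph{$m$-flat} if $\inn_m(B)=d(B)+1$. By \eqref{eq:rec}, $B$ is $m$-flat if
\begin{equation}\label{eq:flat}
\text{every branch $B'$ of $B$ is $m$-flat and satisfies }\ \frac{d(B)\,m}{|B'|+m}\ge d(B)-d(B').
\end{equation}
The paths $\tr3,\tr4$ are $m$-flat for $m\ge2$, and $q^2_m(\tr2)=3$ for $m\ge4$. So by \eqref{eq:flat}, the named trees of degree $2$ are $m$-flat for $m\ge4$, those of degree $3$ for $m\ge7$, and the trees in $\cY\cup\cZ$ for $m\ge11$.

Since $\inn_m(B)\le d(B)+1$, condition (iii) implies the sibling inequality of~\cite[Lemma~7]{BFLMM},
\begin{equation}\label{eq:sib}
d(B)\ge(D-1)\frac{|B|}{|A|+|B|}.
\end{equation}
If $B$ is $|A|$-flat, then (iii) is equivalent to \eqref{eq:sib}.

Call $A$ \emph{critical} if $\out_1(A)\ge\inn_1(A)$. The tree $\tr6$ is critical. So is every tree of degree $5$ with a branch $\tr5$, because $p_1^5(\tr5)=q_1^5(\tr5)=3$.

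\begin{lemma}\label{lem:sib}
Let $A,B$ be sibling branches of a stable tree of degree $D$.
\begin{enumerate}
\item[(a)] $d(B)\ge1$ and $d(A)+d(B)\ge D-1$.
\item[(b)] If $|B|>|A|$, then $d(B)\ge D/2$.
\item[(c)] If $d(B)=1$, then $|A|\ge(D-2)|B|$.
\item[(d)] If $B=\tr2$, then $|A|\ge2D-2$ and $d(A)\ge D-1$.
\item[(e)] $A$ and $B$ are not both critical.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a)--(c) follow from \eqref{eq:sib}. For (d), condition (iii) with $m=|A|$ reads $D\le1+\frac m{m+1}+\frac{(D-1)m}{m+2}$. This gives $2(D-1)\le\frac{m(m+2)}{m+1}<m+1$. Then \eqref{eq:sib} yields $d(A)\ge(D-1)^2/D>D-2$. For (e), if both are critical and $|A|\le|B|$ is arranged, add the two instances of (ii) with $m=1$. This gives $\frac D{|A|}+\frac D{|B|}\le\frac D{|A|+1}+\frac D{|B|+1}$, which is false.
\end{proof}

Next we determine the stable trees of small degree. The result agrees with~\cite[Figure~2]{BFLMM}.

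\begin{lemma}\label{lem:small}
Let $T$ be a stable tree of degree $D$.
\begin{enumerate}
\item[(a)] Every branch has degree at most $D$. If $D\le1$, then $T\in\{\tr1,\dots,\tr4\}$.
\item[(b)] If $D=2$, then $T\in\{\tr5,\dots,\tr9,\tr{11},\dots,\tr{15}\}$.
\item[(c)] If $D=3$, then $|T|\ge10$. If $D\ge4$, then $|T|\ge5D+1$, with equality only if $T=\br{\tr5^D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In a branch of degree above $D$, a child of its root has scaled cost above $D+1$ and swaps to $r$. So for $D\le1$ the tree is a path. On five or more nodes its leaf would pay at least $\frac{25}{12}>2$.

(b) No scaled cost exceeds $3$. Let $x$ be a child of $r$ with two children, of weights $a\le b$. Then $2+\frac{2b}{a+b+1}\le3$, so $b\le a+1$. Suppose a child $y$ of $x$ has two children, the heavier of weight $c\ge2$. Then $|T(y)|\le2c+1$ and $|T(x)|\le4c+4$. That agent has scaled cost at least $2+\frac{2c}{2c+1}+\frac{2c}{4c+4}>3$, a contradiction. Hence $T(x)\in\{\tr5,\dots,\tr9\}$. The trees $\tr8$ and $\tr9$ are excluded by $p_2^2\ge\frac83+\frac49>3$.

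So both branches lie in $\{\tr2,\dots,\tr7\}$, and we apply (ii) with Table~\ref{tab:pq}. The column $m=1$ excludes $\br{\tr2,\tr4}$, $\br{\tr6,\tr6}$, and $\tr2$ or $\tr3$ next to a non-path. The column $m=2$ excludes $\tr4$ next to a non-path. The ten listed trees remain.

(c) We use Lemma~\ref{lem:sib}. For $D=3$, either all branches have size at least $3$, or one is $\tr2$ and the others have size at least $4$. Let $D\ge4$. If $\tr2$ is a branch, its siblings have degree at least $3$ and hence size at least $7$. If a longer path is a branch, its siblings have size at least $6$. In both cases $|T|>5D+1$. Otherwise every branch is $\tr5$ or has more than five nodes.
\end{proof}

\section{Existence of Equilibrium Trees}\label{sec:exist}
In this section we prove Conjecture~1 of~\cite{BFLMM}.

\begin{theorem}\label{thm:exist}
The TCG with $n\ge1$ agents has a NE if and only if $n\notin\{16,18\}$.
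\end{theorem}

The negative part follows from Lemma~\ref{lem:small}(c) and the next lemma, whose case $n=24$ will be needed for the PoS. The positive part follows from Lemmas~\ref{lem:few}, \ref{lem:types} and~\ref{lem:cover}.

\begin{lemma}\label{lem:24}
A stable tree with $n\in\{16,18,24\}$ agents has degree at least $4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small} we only have to exclude degree $3$. We write $p_m,q_m$ for $p_m^3,q_m^3$ and apply (ii). A branch of degree $2$ has $p_1\ge\frac{109}{42}$. Indeed, the values missing from Table~\ref{tab:pq} are $p_1(\tr{12})=\frac{11}4$, $p_1(\tr{14})=\frac{19}7$ and $p_1(\tr{15})>2.65$. A branch $B$ of degree $3$ has size at most $20$. So it has a branch in $\{\tr2,\dots,\tr6\}$, and $p_1(B)\ge\frac52+\frac3{|B|}\ge2.65$.

As $n>12$, some branch is not a path. Its value $p_1\ge\frac{109}{42}$ exceeds $q_1(\tr2)$ and $q_1(\tr3)$. The parent of a leaf has weight $2$ by Lemma~\ref{lem:sib}(a) and pays $1$ less than the leaf. Hence this branch has $p_2=2(p_1-1)>3=q_2(\tr4)$. Therefore no branch is a path.

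Now all branches have size between $5$ and $14$. The smallest is one of $\tr5,\dots,\tr8$ and has $q_1\le\frac{65}{24}<\frac{19}7$. This excludes $\tr{12}$, $\tr{14}$ and all branches of degree $3$. Since $n$ is even, some branch has even size, so it is $\tr6$ or $\tr8$. The siblings of $\tr6$ need $p_1\le\frac{109}{42}$, so they equal $\tr7$ and $n=20$. The siblings of $\tr8$ need $q_1\ge\frac{65}{24}$, so they lie in $\{\tr7,\tr{11},\tr{13}\}$ and $n=22$ or $n\ge26$.
\end{proof}

\subsection{Small Trees}

\begin{table}[ht]
\centering\small
\begin{tabular}{ccp{7.2cm}p{5.4cm}}
\toprule
Row&$D$&Trees&Values of $n$ covered\\
\midrule
1&1&$\tr2,\tr3,\tr4$&1--3\\
2&2&$\tr5,\dots,\tr9$ and $\tr{11},\dots,\tr{15}$&4--8, 10--14\\
3&3&$\tr{10}$, $\br{\tr6,\tr7^2}$, $\br{\tr7^2,\tr8}$, $\br{\tr7^2,\tr9}$, $\br{\tr{10}^3}$&9, 20, 22, 23, 30\\
4&3&branches from $\{\tr5,\tr7\}$&15, 17, 19, 21\\
5&3&branches from $\{\tr7,\tr{11},\tr{13}\}$&odd 25--39\\
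6&4&$\br{\tr5^2,\tr7^2}$, $\br{\tr5,\tr7^2,\tr{38}}$, $\br{\tr7^3,\tr{38}}$&24, 57, 59\\
7&4&branches from $\{\tr7,\tr{11},\tr{13}\}$, at most one $\tr{13}$&28, even 32--46\\
8&4&branches from $\{\tr5,\tr7,\tr{18},\tr{20},\tr{22},\tr{26},\tr{30},\tr{34}\}$,\newline at most one $\tr5$, except $\br{\tr5,\tr{18}^3}$&26, even 48--124,\newline odd 41--55, odd 61--109\\
9&5&branches from $\{\tr{11},\tr{20},\tr{22},\tr{26},\tr{30}\}$,\newline at most one $\tr{11}$&odd 111--123, 127, 131,\newline even 126--142, 146\\
10&5&$\br{\tr{22}^4,Z}$ with $Z\in\cZ$, and $\br{\tr{22}^3,\tr{37},\tr{41}}$&125, 129, 133, 144\\
11&5&branches from $\{\tr{20},\tr{22},\tr{26}\}\cup\cY$&odd 135--319, even 148--304\\
\bottomrule
\end{tabular}
\caption{Stable trees of degree at most $5$.}
\label{tab:trees}
\end{table}

\begin{lemma}\label{lem:few}
All trees in Table~\ref{tab:trees} are stable, and they cover every $n\le304$ except $16$ and $18$.
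\end{lemma}
\begin{proof}
In Row~1 all scaled costs are below $2$, while every swap costs at least $2$. For the other rows we use Lemma~\ref{lem:crit}. Every branch appears in an earlier row, which gives (i).

For $m\in\{1,2,3,5,7,11\}$, condition (ii) is read off Table~\ref{tab:pq}. For example, in Row~8 the largest $p$ and the smallest $q$ in the six columns are
\[
2.827<2.833,\quad3.653<3.684,\quad3.952<3.967,\quad4.133<4.450,\quad4.556<4.683,\quad4.692<4.978.
\]
The only other weights are $4$ (Row~3), $13$ (Row~6), and $20,22$ (Row~11). For the first two we have $p_4^3(\tr9)<p_4^3(\tr8)=3.5<4=q_4^3(\tr7)$ and $p^4_{13}(\tr{38})=3+\frac{52}{38}<5=q^4_{13}(\tr5)=q^4_{13}(\tr7)$. Let $m\in\{20,22\}$ occur in $A\in\cY$. Then $|A|\ge m+35$, so for $B\in\cY$
\[
p_m^5(A)\le4+\frac{5m}{m+35}<5+\frac{5m}{89+m}\le q^5_m(B).
\]
For $B\in\{\tr{20},\tr{22},\tr{26}\}$ we even have $q_m^5(B)=6$.

In (iii), the branch $B$ is $|A|$-flat except possibly in two cases. If $B=\tr2$, then $D=2$, and $1+\frac m{m+1}+\frac m{m+2}>2$. If $A=\tr5$ and $d(B)=3$, then $D=4$, and $\inn_5(B)+\frac{15}{|B|+5}>3.8+\frac{15}{43}>4$. Otherwise it suffices to check \eqref{eq:sib}, which is trivial if $D\le d(B)+1$. For $(D,d(B))=(3,1),(4,2),(5,2),(5,3)$ it requires $|B|/|A|\le1,2,1,3$, respectively, and this holds in all rows.

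It remains to verify the last column. In Rows~8 and~9, use that the sizes $18,22,26,30,34$ form a progression with difference $4$, and that replacing $\tr7$ by $\tr5$, or $\tr{22}$ by $\tr{20}$, lowers $n$ by $2$. In Row~11, take $j\in\{1,2,3\}$ branches from $\cY$ that have $2j-a$ branches $\tr7$ in total, where $0\le a\le2j$. Varying the other choices gives all $n=100+35j+13a+2i$ with $0\le i\le15-j+a$. These progressions include the odd ranges 135--163, 161--193, 183--211, 209--241, 231--259, 257--289, 283--319 and the even ranges 148--178, 170--196, 196--226, 222--256, 244--274, 270--304. The other rows are immediate.
\end{proof}

\subsection{Large Trees}
We define classes $\cC_k$ of trees of degree $k$. Let $\cC_2=\{\tr7\}$ and $\cC_3=\{\tr{20},\tr{22}\}$. For $k\in\{4,5\}$, a tree of degree $k$ is in $\cC_k$ if at most one branch is in $\cC_{k-2}$ and all others are in $\cC_{k-1}$. For $k\ge6$, all branches must be in $\cC_{k-1}$. Note that $\cC_4\subseteq\cY$, and that the trees in $\cC_4\cup\cC_5$ are stable by Lemma~\ref{lem:few}.

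The smallest and largest sizes $\alpha_k,\beta_k$ in $\cC_k$ are
\[
(\alpha_4,\beta_4)=(68,89),\quad(\alpha_5,\beta_5)=(293,446),\quad(\alpha_k,\beta_k)=(k\alpha_{k-1}+1,\ k\beta_{k-1}+1)\text{ for }k\ge6.
\]
By induction,
\begin{equation}\label{eq:ratio}
1.5\,\alpha_k+6\le\beta_k\le1.53\,\alpha_k\qquad(k\ge5).
\end{equation}
The intervals $[\alpha_k,\beta_k]$ are pairwise disjoint. By \eqref{eq:flat}, the trees in $\cC_k$, $k\ge5$, are $m$-flat for all $m\ge\alpha_{k-1}$.

Let $r_4=3$ and $r_k=\lceil(k+1)/3\rceil$ for $k\ge5$, so that $2\le r_k\le k/2$ for $k\ge5$. For $k\ge4$ we use two kinds of trees.
\begin{itemize}
\item \emph{Type $\mathrm I_k$}: the degree is $k+1+r$ with $0\le r\le r_k$, and all branches are in $\cC_k$.
\item \emph{Type $\mathrm{II}_k$}: the degree is $k+2$, and all branches are in $\cC_k\cup\cC_{k+1}$.
\end{itemize}
To prove stability we show that (ii) holds with room to spare. Let $m$ be the weight of a non-root node of some tree in $\cC_k$, and put
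\[
P_k(m)=\max_{A\in\cC_k}p_m^{k+1}(A),\qquad Q_k(m)=\min_{B\in\cC_k}q_m^{k+1}(B),\qquad e_k(m)=\frac m{\alpha_k}-\frac m{\beta_k+m}.
\]

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|ccccccc}
\toprule
&$m=1$&$m=2$&$m=3$&$m=5$&$m=7$&$m=20$&$m=22$\\
\midrule
$\cC_4$: out/in&2.8/2.833&3.6/3.688&3.886/4.2&4/4.666&4.4/4.965&4/5&4/5\\
$\cC_5$: out/in&2.874/2.9&3.748/3.820&4.107/4.394&4.368/4.925&4.915/5.206&5.471/5.917&5.618/5.990\\
$\cC_4$: $p^6/q^6$&2.889/2.9&3.777/3.820&4.151/4.395&4.442/4.985&5.018/5.403&5.765/6.100&5.942/6.189\\
$\cC_5$: $p^6/q^6$&2.895/2.913&3.789/3.847&4.168/4.434&4.471/4.992&5.059/5.299&5.881/6.174&6.069/6.273\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $\out_m$ and $p_m^6$, and lower bounds on $\inn_m$ and $q_m^6$, for all weights below $68$. They follow from \eqref{eq:pq}, \eqref{eq:rec}, the exact values behind Table~\ref{tab:pq}, and $\alpha_k\le|A|\le\beta_k$.}
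\label{tab:large}
\end{table}

\begin{lemma}\label{lem:gap}
For $k\ge5$ and every such weight $m$ we have $Q_k(m)-P_k(m)\ge r_ke_k(m)$.
\end{lemma}
\begin{proof}
We use induction on $k$ and omit the argument $m$. If $k=5$ and $m\le22$, the last row of Table~\ref{tab:large} gives $Q_5-P_5\ge0.009m$, while $e_5\le(\frac1{293}-\frac1{468})m<0.0013m$.

Next let $k\ge5$ and $m\in[\alpha_{k-1},\beta_{k-1}]$. A node of weight $m$ in $A\in\cC_k$ is a child of the root. So $\out_m(A)=k$ and $|A|\ge m+a$, where $a=\alpha_k-\alpha_{k-1}$. By flatness and $km\le\beta_k$,
\[
Q_k-P_k\ge1-(k+1)\Big(\frac m{m+a}-\frac m{m+\beta_k}\Big).
\]
The bracket increases in $m$ for $m\le\sqrt{a\beta_k}$, which includes our range, and $e_k$ increases in $m$ as well. So we may take $m=\beta_{k-1}$. For $k=5$ we get $1-6(\frac{89}{314}-\frac{89}{535})>0.29>2(\frac{89}{293}-\frac{89}{535})$. For $k\ge6$, \eqref{eq:ratio} gives
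\[
Q_k-P_k\ge1-\frac{1.53(k+1)}{k+0.53}+\frac{k+1}{k+1.01}>0.35>\frac k2\Big(\frac{1.53}k-\frac1{k+1.01}\Big)\ge r_ke_k.
\]

Finally, suppose that the claim holds for $k$ and $m$. We prove it for $k+1$ and $m$. From $\alpha_{k+1}\ge(k+1)\alpha_k$ and $\beta_{k+1}+m\le(k+1)(\beta_k+m)$ we get $e_k\ge(k+1)e_{k+1}$. By \eqref{eq:rec}, the trees in $\cC_{k+1}$ have $\out_m\le P_k$ and $\inn_m\ge Q_k$. Moreover $Q_k+\frac{(k+2)m}{\beta_{k+1}+m}\le k+3$. Hence
\[
Q_{k+1}-P_{k+1}\ge2e_k-(k+2)e_{k+1}\ge ke_{k+1}\ge r_{k+1}e_{k+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:types}
For every $k\ge4$, all trees of types $\mathrm I_k$ and $\mathrm{II}_k$ are stable.
\end{lemma}
\begin{proof}
For $k\ge5$ the trees in $\cC_{k+1}$ have type $\mathrm I_k$, so (i) follows by induction on the size. By flatness, (iii) reduces to \eqref{eq:sib}. This is trivial for $B\in\cC_{k+1}$. For $B\in\cC_k$ it follows from $D-1-k\le r_k\le k\alpha_k/\beta_k$. It remains to check (ii).

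\emph{Type $\mathrm I_4$.} Here $5\le D\le8$. The case $D=5$ is part of Lemma~\ref{lem:few}. For $D\ge6$ we have $p^D_m(A)\le4.4+D/3<D+1$. For the seven weights of Table~\ref{tab:large}, the quantity $8m(\frac1{|A|}-\frac1{89+m})$ is at most
\[
0.029,\quad0.060,\quad0.093,\quad0.163,\quad0.241,\quad0.886,\quad0.929,
\]
where we use $|A|\ge68$, and $|A|\ge70$ if $A$ contains $\tr{22}$. Each value is less than $\inn_m(B)-\out_m(A)$ by the first row of that table.

\emph{Type $\mathrm I_k$, $k\ge5$.} Lemma~\ref{lem:gap} gives $p_m^D(A)\le P_k+\frac{rm}{\alpha_k}\le Q_k+\frac{rm}{\beta_k+m}\le q_m^D(B)$.

\emph{Type $\mathrm{II}_k$, $m<\alpha_k$.} For $k=4$, every $p$ in the last two rows of Table~\ref{tab:large} is below both values $q$ of its column. For $k\ge5$, whichever of the two classes contain $A$ and $B$,
\[
p_m^{k+2}(A)\le P_k+\frac{k+2}{k+1}\cdot\frac m{\alpha_k},\qquad q_m^{k+2}(B)\ge Q_k+\frac m{\beta_k+m}.
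\]
By Lemma~\ref{lem:gap}, the second bound exceeds the first by at least $e_k-\frac m{6\alpha_k}$. This is positive, since $e_k\ge\frac m{3\alpha_k}$ by \eqref{eq:ratio}.

\emph{Type $\mathrm{II}_k$, $m\ge\alpha_k$.} Now $A\in\cC_{k+1}$, and $p_m^{k+2}(A)\le P_{k+1}\le Q_{k+1}\le k+3$. This settles $B\in\cC_{k+1}$. A branch $B\in\cC_k$ is $m$-flat and has $\frac{(k+2)m}{|B|+m}\ge\frac{k+2}{2.53}>2$, so $q_m^{k+2}(B)=k+3$.
\end{proof}

\begin{lemma}\label{lem:cover}
For every $n\ge304$ some tree in $\cC_5$, or of type $\mathrm I_k$ or $\mathrm{II}_k$ with $k\ge4$, has $n$ agents. Type $\mathrm I_4$ with degree $8$ is needed only for $n\ge610$.
\end{lemma}
\begin{proof}
Call a finite set $S$ of integers \emph{full} if $\max S-\min S\ge40$ and $S$ contains all integers in $[\min S+12,\max S-14]$. Consecutive elements of a full set differ by at most $14$. If $S$ is full and consecutive elements of $S'$ differ by at most $14$, then the sumset $S+S'$ is full.

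The sizes in $\cC_4$ are $68,70,72,74,81,83,85,87,89$. The sums of five of them are the numbers $340+13a+2i$ with $0\le a\le5$ and $0\le i\le15+a$, and these form a full set. The trees in $\cC_5$ with a branch in $\cC_3$ add the values $n=292+13a+2i$ with $0\le a\le4$ and $0\le i\le13+a$. Hence $\cC_5$ covers all $n\in[304,431]$, and its sizes form a full set. By induction the sizes in $\cC_k$ form a full set for all $k\ge5$. So do the values of $n$ of each type, once we fix the degree and the number $j$ of branches in $\cC_{k+1}$.

Type $\mathrm I_4$ with degrees $6,7,8$ thus covers $[420,520]$, $[488,609]$, $[556,698]$. Type $\mathrm{II}_4$ with $j=1,\dots,4$ covers $[645,877]$, $[870,1234]$, $[1095,1591]$, $[1320,1948]$.

For $k\ge5$ we obtain the intervals $[t\alpha_k+j+12,\ t\beta_k+j-14]$. Type $\mathrm I_k$ gives $j=0$ and $t=k+1,\dots,k+1+r_k$. Type $\mathrm{II}_k$ gives $j=1,\dots,k+2$ and $t=(j+1)k+2$. From one interval to the next, $t$ grows by a factor of at most $1.5$, and $j$ grows by at most $1$. Since $t(\beta_k-1.5\alpha_k)\ge36$ by \eqref{eq:ratio}, consecutive intervals overlap. The first interval for $k=5$ starts at $1770$, and the last interval for $k$ is the first one for $k+1$.
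\end{proof}

\section{Quality of Equilibrium Trees}
Both upper bounds in this section use the recursion $SC(\br{A_1,\dots,A_D})=D^2+\sum_iSC(A_i)$.

\subsection{Price of Anarchy}
For $x\ge\frac12$ let
\[
\varphi(x)=1+\frac1{2x+1}+\frac1{(2x+1)(4x+3)}+\frac1{(2x+1)(4x+3)(8x+7)}+\cdots.
\]
This function is decreasing and satisfies $\varphi(x)=1+\frac{\varphi(2x+1)}{2x+1}$. Put
\[
\mu=\frac{12}{20+\varphi(4)}=0.568259\ldots,\qquad\lambda=3-\mu=2.431740\ldots,\qquad g(x)=2x+\mu\varphi(x).
\]
We have $\varphi(\frac12)<1.61$ and $\varphi(1)<1.39$. Hence
\begin{equation}\label{eq:g}
2x+\mu<g(x)<2x+1\ \text{ for }x\ge\tfrac12,\qquad\mu(2+\varphi(x))<2\ \text{ for }x\ge1.
\end{equation}
In particular, $g$ is increasing on the half-integers. The choice of $\mu$ gives $g(\frac32)=6-4\mu$ and $g(4)=20-20\mu$.

Define the \emph{deficit} of a tree by $F(A)=\lambda(|A|-1)-SC(A)$. For $T=\br{A_1,\dots,A_D}$ with $D\ge2$,
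\begin{equation}\label{eq:F}
F(T)=\sum_iF(A_i)+\lambda D-D^2,\qquad g(D)=D\,g\Big(\frac{D-1}2\Big)+\lambda D-D^2.
\end{equation}
We will show that $F(T)\ge g(d(T))$ for all stable trees except $\tr1$, $\tr2$, $\tr5$, and the two critical trees
\[
E=\br{\tr5^5},\qquad E'=\br{\tr5^4,\tr{10}},
\]
of sizes $26$ and $31$. The tree $E$ misses the bound by the most, so we first restrict its siblings.

\begin{lemma}\label{lem:E}
If $E$ is a branch of a stable tree of degree $D$, then every sibling $B$ of $E$ satisfies $B\notin\{E,E'\}$ and $d(B)\ge\max\{5,D/2\}$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:sib}(e). Let $b=|B|$. By \eqref{eq:sib} we have $D\le6+5b/26$. Condition (ii) with $m=5$ gives $5+\frac{5D}{26}\le d(B)+1+\frac{5D}{b+5}$, that is,
\[
4-d(B)\le R:=5D\Big(\frac1{b+5}-\frac1{26}\Big).
\]
Suppose that $d(B)\le4$. Then $b\le21$. For $b\le5,10,15,21$ we have $D\le6,7,8,10$, respectively. Therefore $R<3$ if $b\ge3$, $R<2$ if $b\ge5$, and $R<1$ if $b\ge10$. By Lemma~\ref{lem:small}, only $B=\tr2$ and $B=\br{\tr5^4}$ remain. If $B=\tr2$, then $R\ge3$ forces $D=6$, and $p_1^6(B)=4>3+\frac6{27}=q_1^6(E)$. If $B=\br{\tr5^4}$, then $p_1^D(E)=3+\frac D{26}>\frac{17}6+\frac D{22}\ge q_1^D(B)$. Both contradict (ii).

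So $d(B)\ge5$. As $B\ne E$, Lemma~\ref{lem:small}(c) gives $b>26$, and Lemma~\ref{lem:sib}(b) gives $d(B)\ge D/2$.
\end{proof}

\begin{theorem}\label{thm:ub}
Every stable tree $T\notin\{\tr1,\tr2,\tr5,E,E'\}$ with $n$ agents satisfies
\[
SC(T)\le\lambda n-g(d(T)).
\]
Every stable tree with $n\ge1$ agents satisfies $SC(T)<\lambda n$.
\end{theorem}
\begin{proof}
The exceptional trees have the deficits
\[
F(\tr2)=2-\mu,\quad F(\tr5)=6-4\mu=g(\tfrac32),\quad F(E)=20-25\mu,\quad F(E')=26-30\mu>g(4).
\]
These are positive, so it suffices to prove the first claim. We use induction on $|T|$. Let $D=d(T)$. If $D=1$, then $F(T)\ge4-2\mu>g(1)$ by \eqref{eq:g}. So let $T=\br{A_1,\dots,A_D}$ with $D\ge2$, and put $h=(D-1)/2$. By \eqref{eq:F} we have to show
\begin{equation}\label{eq:goal}
\sum_iF(A_i)\ge Dg(h)=D(D-1)+\mu D+\mu\varphi(D).
\end{equation}
Give each branch other than $\tr2$ and $E$ a \emph{rank} $\rho$. We set $\rho(\tr5)=\frac32$, $\rho(E')=4$, and $\rho(A)=d(A)$ otherwise. By induction, $F(A)\ge g(\rho(A))$ for all ranked branches. Every branch, ranked or not, has $F(A)\ge2-\mu>\mu+\mu\varphi(D)$. Hence, by \eqref{eq:g}, each of the following implies \eqref{eq:goal}.
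\begin{enumerate}
\item[(R1)] All branches have rank at least $h$.
\item[(R2)] All branches but at most one have rank at least $D/2$.
\item[(R3)] All branches are ranked, and the ranks sum to at least $Dh+\frac12$.
\end{enumerate}
We distinguish four cases, each assuming that the earlier ones do not apply. Letters (a)--(e) refer to Lemma~\ref{lem:sib}.

\emph{Case 1: $E$ is a branch.} Then (R2) holds by Lemma~\ref{lem:E}.

\emph{Case 2: $\tr2$ is a branch.} By (d), its siblings have degree at least $D-1$. None of them is $\tr2$, since $T\ne\tr5$. A sibling $\tr5$ forces $D\le3$, and a sibling $E'$ forces $D\le6$. So (R2) holds.

\emph{Case 3: $\tr5$ is a branch.} All ranks are at least $1$, so (R1) holds for $D\le3$. For $D\ge4$ no branch is a path, by (c), so (R1) holds for $D=4$. Let $D\ge5$. Every branch other than $\tr5$ has degree at least $D/2$, by (b). Its rank is also at least $D/2$, because a branch $E'$ next to $\tr5$ forces $D\le6$ by \eqref{eq:sib}. So (R2) holds if $\tr5$ occurs only once. Otherwise $D=5$ by (a). If $\tr5$ occurs two or three times, the ranks sum to at least $10.5$, and (R3) holds.

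As $T\ne E$, we are left with $T=\br{\tr5^4,B}$ and $\rho(B)\ge3$. If $\rho(B)\ge4$, then \eqref{eq:goal} follows from
\[
4g(\tfrac32)+g(4)>20+5\mu+\mu\varphi(4).
\]
Otherwise $d(B)=3$, and \eqref{eq:sib} gives $|B|\le15$. So $B$ has a path as a branch, and $\inn_1(B)\le2.6$ by Table~\ref{tab:pq}. Condition (ii) requires $3\le\inn_1(B)+\frac5{|B|+1}$. Thus $|B|\le11$. It also shows that $\tr2$ is not a branch of $B$, since then $\inn_1(B)\le2.5$ while $|B|\ge10$. The tree $\br{\tr3,\tr3,\tr4}$ violates (c). Hence $B=\tr{10}$ and $T=E'$, which was excluded.

\emph{Case 4: none of $E,\tr2,\tr5$ is a branch.} By (a), either all branches have degree at least $h$, or all but one have degree at least $D/2$. So (R1) or (R2) holds, unless $E'$ is a branch and $D\ge9$. In that case $E'$ occurs only once, by (e), and its siblings have degree at least $D-6$, by (a). For $D\ge12$ this gives (R2).

Let $D\in\{9,10\}$. If all degrees are at least $h$, then (R1) holds for $D=9$ and (R2) for $D=10$. Otherwise one sibling of $E'$ has degree below $h$, and the other $D-2$ have degree at least $5$. The ranks then sum to at least $4+(D-6)+5(D-2)\ge Dh+\frac12$, which is (R3).

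Let $D=11$. Then (R2) holds unless a sibling $B$ of $E'$ has degree $5$. By (b), such a $B$ has size $31$. It has no branch $\tr5$, by (e). It has no path as a branch, since the other four branches would have degree at least $3$, hence size at least $10$. So $B=\br{\tr6^5}$, which contradicts (e).
\end{proof}

The matching lower bound comes from the extremal balanced trees of~\cite{BFLMM}. Let $T_2=\tr5$ and $T_k=\br{T_{k-1}^{d_k}}$ for $k\ge3$, where $d_3=4$ and $d_{k+1}=2d_k+1$. Their stability is a result of~\cite[Section~3.1]{BFLMM}. We include a short proof based on Lemma~\ref{lem:crit}.

\begin{lemma}\label{lem:ext}
Every tree $T_k$ is stable.
\end{lemma}
\begin{proof}
Let $s_k=|T_k|$. Repeated use of \eqref{eq:flat} shows that $T_k$ is $s_k$-flat. So (iii) reduces to \eqref{eq:sib}, which holds. For $T_k$ with $k\ge3$, condition (ii) says that $\gamma_k(m):=\inn_m(T_k)-\out_m(T_k)\ge0$ for all weights $m<s_{k-1}$. For $k\ge3$ and a weight $m\le s_{k-1}$, the minimum defining $q_m^{d_{k+1}}(T_k)$ is attained by the second term. Therefore
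\[
\gamma_{k+1}(m)=\gamma_k(m)-\delta_k(m),\qquad\text{where }\ \delta_k(m)=\frac{d_{k+1}m^2}{s_k(s_k+m)}.
\]
Since $\delta_{k+1}(m)\le\delta_k(m)/3$, it suffices that $\gamma_k(m)\ge\frac32\delta_k(m)$ for the first such $k$. For $m=1,2,5$ we have $\gamma_3(m)=\frac1{30},\frac{22}{105},1$ and $\delta_3(m)=\frac9{462},\frac{36}{483},\frac{225}{546}$. For $m=s_{k-1}$ with $k\ge4$, flatness gives $\gamma_k(m)=\frac12$, while $\delta_k(m)\le\frac{2d_k+1}{d_k(d_k+1)}<\frac29$.
\end{proof}

\begin{theorem}\label{thm:poa}
The PoA of the TCG equals $\lambda=2.431740\ldots$, and no stable tree attains it.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:ub} gives the strict upper bound. From $F(\tr5)=g(\frac32)$ and \eqref{eq:F} we get $F(T_k)=g(d_k)<2d_k+1$ for all $k\ge3$. The tree $T_k$ has $d_ks_{k-1}$ agents, so its social cost per agent tends to $\lambda$.
\end{proof}

\subsection{Price of Stability}
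The trees of Section~\ref{sec:exist} were chosen to be cheap enough for the following result.

\begin{theorem}\label{thm:pos}
The PoS of the TCG equals $\frac{11}6$, and it is attained for $n=24$.
\end{theorem}
\begin{proof}
\emph{Lower bound.} Let $T$ be stable with $24$ agents; such a tree exists by Lemma~\ref{lem:few}. Write $SC(T)=24+X$, where $X=\sum_v\indeg(v)(\indeg(v)-1)$ is even. Suppose that $X\le18$. By Lemma~\ref{lem:24}, $T$ has degree $4$, and the root contributes $12$ to $X$. So some branch $B$ is a path. By Lemma~\ref{lem:sib}(a) its three siblings have degree at least $2$, hence exactly $2$. Applying \eqref{eq:sib} in both directions shows that each has size $2|B|$. Then $24=7|B|$, which is impossible. Hence $SC(T)\ge44=\frac{11}6\cdot24$.

\emph{Upper bound.} Let $\sigma(A)=11(|A|-1)-6\,SC(A)$. We show $\sigma\ge0$ for the trees used in Lemmas~\ref{lem:few} and~\ref{lem:cover}. We have
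\[
\sigma(\br{A_1,\dots,A_D})=\sum_i\sigma(A_i)-D(6D-11),
\]
which gives the following values.
\begin{center}\small\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{c|*{18}{c}}
$A$&$\tr2$&$\tr3$&$\tr4$&$\tr5$&$\tr6$&$\tr7$&$\tr8$&$\tr9$&$\tr{10}$&$\tr{11}$&$\tr{13}$&$\tr{18}$&$\tr{20}$&$\tr{22}$&$\tr{26}$&$\tr{30}$&$\tr{34}$&$\tr{38}$\\\hline
$\sigma(A)$&5&10&15&8&13&18&23&28&9&14&24&13&23&33&29&25&21&41
\end{tabular}
\end{center}
Moreover $\sigma\ge4$ on $\cZ$ and $\sigma\ge30$ on $\cY$. For $D=2,3,4,5$ the branches must contribute at least $2,21,52,95$, respectively. This holds in every row of Table~\ref{tab:trees}. In Row~8, for instance, the smallest sums are $4\cdot13=8+18+13+13=52$.

A tree in $\cC_4$ with $1-a$ branches $\tr7$ and $i$ branches $\tr{22}$ has size $68+13a+2i$ and $\sigma=35+5a+10i$. Thus $\sigma\ge23+4\cdot35-95=68$ on $\cC_5$, and by induction $\sigma\ge12k$ on $\cC_k$ for all $k\ge5$. Types $\mathrm I_k$ and $\mathrm{II}_k$ with $k\ge5$ have $D\le2k$, so each branch contributes more than $6D-11$. The same is true for $k=4$ and $D\le7$. Finally, type $\mathrm I_4$ with $D=8$ is needed only for $n\ge610$. There the branches contribute at least $8\cdot35+\frac5{13}(n-8\cdot68)>296=D(6D-11)$.
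\end{proof}

\section{The Path Version}
In the \emph{path-TCG} of~\cite{BFLMM}, every agent chooses an entire path to $r$. An edge again costs the in-degree of its endpoint, and this cost is split evenly among the agents whose paths contain it. It is shown in~\cite[Section~5]{BFLMM} that every NE of the TCG is a NE of the path-TCG, and that the path-TCG has a NE for $n=16$ and for $n=18$. Together with Theorem~\ref{thm:exist}, this proves Conjecture~2 of that paper.

\begin{corollary}
The path-TCG has a pure NE for every number of agents.
\end{corollary}

\section{Conclusion}
We have determined when the tree connection game has an equilibrium, and we have found the exact values of its Price of Anarchy and its Price of Stability. The two values arise in different ways. The first is approached only by ever larger trees, whereas the second is attained with $24$ agents.

Our results do not determine the cost per agent of the best equilibrium in the limit $n\to\infty$, which may be smaller than $\frac{11}6$. The Price of Anarchy of the path version also remains open. There an agent moves without her subtree, so the sibling inequality behind our induction is no longer available.

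\end{document}
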